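\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\newtheorem{conjecture}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ram}{ram}
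\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\title[A short proof of a big Picard theorem]{The big Picard theorem in maximal quasi-Albanese dimension: a short proof by differential algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cadorel, Deng and Yamanoi proved a big Picard theorem, with a uniform exceptional set, for maps from ramified coverings of a punctured disc to a variety of log general type and maximal quasi-Albanese dimension. We give a short self-contained proof. It yields a stronger statement: outside a proper closed subset, the order function of a curve is bounded linearly by its ramification and its truncated intersection with the boundary. From Nevanlinna theory we need only Jensen's formula and the lemma on logarithmic derivatives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

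\subsection{The Green--Griffiths--Lang conjecture}
Green, Griffiths and Lang predicted that positivity of the log canonical bundle confines transcendental curves to a proper algebraic subset. The prediction can be phrased with the following notions.

\begin{dfn}
A smooth complex quasi-projective variety $X$ is \emph{pseudo Brody hyperbolic} if one proper Zariski closed subset contains the images of all non-constant holomorphic maps $\bC\to X$. It is \emph{pseudo Picard hyperbolic} if one proper Zariski closed subset contains the images of all holomorphic maps from the punctured disc that have an essential singularity at the puncture.
\end{dfn}

\begin{conjecture}\label{conj}
A smooth quasi-projective variety of log general type is pseudo Picard hyperbolic, and hence pseudo Brody hyperbolic.
\end{conjecture}

A proof for surfaces has just been announced by Guo, Hou and Xie \cite{GHX26}. We are concerned with varieties $X$, of any dimension, that have \emph{maximal quasi-Albanese dimension}. This means that some morphism $a:X\to A$ to a semi-abelian variety satisfies $\dim a(X)=\dim X$. This class was treated in several stages.
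\begin{itemize}[leftmargin=2em]
\item Closed subvarieties of $A$ are covered by the theorem of Bloch, Ochiai and Kawamata and its logarithmic version, due to Noguchi \cite{Nog81}.
\item Noguchi, Winkelmann and Yamanoi excluded Zariski dense entire curves \cite{NWY07,NWY13}, using their second main theorem with truncation level one \cite{Yam04,NWY08}. (That theorem was recently extended to maps from $\bC^p$ by Wang \cite{Wan26}.)
\item Yamanoi obtained a uniform exceptional set for projective $X$ \cite{Yam15}.
\item Cadorel, Deng and Yamanoi settled the quasi-projective case \cite{CDY25}.
\end{itemize}
Our purpose is to give a simpler proof of the main theorem of \cite{CDY25}.

\subsection{Main results}
By a \emph{covering} we mean a proper surjective holomorphic map $\pi:Y\to\bC_{>\delta}=\{|z|>\delta\}$, where $Y$ is a connected Riemann surface and $\delta>0$. We fix a projective compactification $\ol X\subset\bP^N$ and put $\partial X=\ol X\setminus X$. An estimate followed by $\|$ is asserted for $r$ outside a set of finite Lebesgue measure. The remaining notation is recalled in \S\ref{sec:nev}.

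\begin{thmx}[{\cite[Theorem A]{CDY25}}]\label{thm:A}
Suppose that the smooth quasi-projective variety $X$ is of log general type and has a morphism $a:X\to A$ to a semi-abelian variety with $\dim a(X)=\dim X$. Then one can find a Zariski closed $\Xi\subsetneq X$ for which the following holds. If $\pi:Y\to\bC_{>\delta}$ is a covering and $f:Y\to X$ is holomorphic, with $f(Y)\not\subset\Xi$ and
\[
N_{\ram\pi}(r)=O(\log r)+o(T_f(r))\ \|,
\]
then $\pi$ extends to a proper map of Riemann surfaces $\ol Y\to\bC_{>\delta}\cup\{\infty\}$, and $f$ extends to a holomorphic map $\ol Y\to\ol X$.
\end{thmx}

The case $\pi=\mathrm{id}$ is Conjecture \ref{conj} for $X$. The other two theorems in the introduction of \cite{CDY25} are derived there from Theorem \ref{thm:A}. We obtain Theorem \ref{thm:A} from the following inequality, in which the curve may meet the boundary. For projective $X$ and coverings of $\bC$, an estimate of this kind is due to Yamanoi \cite{Yam15}.

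\begin{thmx}\label{thm:B}
Let $X$ be as in Theorem \ref{thm:A}. There are a Zariski closed set $\Xi$ with $\partial X\subset\Xi\subsetneq\ol X$ and a constant $C>0$ such that
\begin{equation}\label{eq:main}
T_f(r)\le C\bigl(N_{\ram\pi}(r)+\ol N_f(r,\partial X)\bigr)+O(\log r)\ \|
\end{equation}
for every covering $\pi:Y\to\bC_{>\delta}$ and every holomorphic map $f:Y\to\ol X$ with $f(Y)\not\subset\Xi$. The implied constant and the exceptional radii may depend on $\pi$ and $f$.
\end{thmx}

Here is the plan. In \S\S\ref{sec:nev}--\ref{sec:AfromB} we recall the analytic tools and deduce Theorem \ref{thm:A}. We then suppose that Theorem \ref{thm:B} fails. In \S\ref{sec:prelim} an ultrafilter makes the counterexamples behave like a single Zariski dense curve $f$. The functions that grow more slowly than $f$ form a differential field $\cK$, and we take the Zariski closures $V$ of $f$ and $W$ of $a\circ f$ \emph{over $\cK$}. In \S\ref{sec:BO} we show that $W$ is a torsor under a subgroup of $A$, and that $V$ has positive dimension and is of log general type.

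Let $\omega$ be an invariant volume form on $W$, and let $g\,\omega^k$ be a logarithmic pluricanonical form on $V$. Along the curve, $g$ is bounded in terms of logarithmic derivatives (\S\ref{sec:int}). It also has few poles, because a pole imposes a condition of codimension two on $W$ (\S\S\ref{sec:gcd}--\ref{sec:proof}). Therefore $g\in\cK$. So the logarithmic plurigenera of $V$ are at most one, a contradiction.

Several of these ideas have predecessors. The reduction of tangencies to codimension two and the dimension count of \S\ref{sec:gcd} come from \cite{Yam04,NWY07,NWY08}, where they are carried out on jet spaces. For tori, common zeros of a polynomial and its derivative were exploited by Corvaja and Zannier \cite{CZ08} and, over a field of small functions, by Guo, Sun and Wang \cite{GSW21}. The argument of \S\ref{sec:BO} belongs to Kolchin's differential Galois theory \cite{Kol73}. Bounds for multiplicities and proximity by repeated differentiation, which \S\ref{sec:int} recasts, appear in \cite{Bui94,NWY02}. Limits of order functions along ultrafilters occur in the globally valued fields of Ben Yaacov and Hrushovski \cite{BH22}. Remark \ref{rem:compare} compares our proof with that of \cite{CDY25}, the only earlier proof known to us.

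\section{Notation and tools from Nevanlinna theory}\label{sec:nev}

Let $\pi:Y\to\bC_{>\delta}$ be a covering, with ramification divisor $\ram\pi$. For $r>2\delta$, let $\langle\psi\rangle_r$ be the mean value of a function $\psi$ on $\{|\pi|=r\}$ with respect to $d\arg\pi$. For a locally finite measure $\mu$ on $Y$ put
\[
N(r,\mu)=\frac1{\deg\pi}\int_{2\delta}^r\mu\{2\delta<|\pi|<t\}\,\frac{dt}t .
\]
We view $(1,1)$-forms, divisors and closed discrete sets as measures, counting each point of a set once. For $f:Y\to\ol X$ with $f(Y)\not\subset\partial X$, and $\omega_{\rm FS}$ the Fubini--Study form, set
\[
T_f(r)=N(r,f^*\omega_{\rm FS}),\qquad \ol N_f(r,\partial X)=N(r,f^{-1}(\partial X)),\qquad N_{\ram\pi}(r)=N(r,\ram\pi).
\]
For a meromorphic function $u$ on $Y$, with polar divisor $(u)_\infty$, set
\[
u'=du/d\pi,\qquad m(r,u)=\langle\log^+|u|\rangle_r,\qquad T(r,u)=m(r,u)+N(r,(u)_\infty).
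\]
If $P$ is a polynomial of degree at most $d$ with meromorphic coefficients $\kappa_\nu$, the triangle inequality gives
\begin{equation}\label{eq:poly}
T(r,P(u_1,\dots,u_l))\le d\sum_jT(r,u_j)+\sum_\nu T(r,\kappa_\nu)+O(1).
\end{equation}

Normalize $dd^c$ so that $dd^c\log|z|$ is the unit mass at $0$. If $\psi$ is locally a difference of subharmonic functions, Jensen's formula for $\pi_*\psi$ on an annulus reads
\[
\langle\psi\rangle_r=N(r,dd^c\psi)+O(\log r).
\]
Let $x_1,\dots,x_N$ be the coordinates of a standard affine chart of $\bP^N$ that meets $f(Y)$. Taking $\psi=\log|u|$ and $\psi=\frac12\log(1+\sum|x_j\circ f|^2)$, we get
\begin{gather}
T(r,1/u)=T(r,u)+O(\log r)\qquad(u\ne0),\label{eq:fmt}\\
\max_jT(r,x_j\circ f)-O(\log r)\le T_f(r)\le\sum_jT(r,x_j\circ f)+O(\log r).\label{eq:coord}
\end{gather}

We include a proof of the classical lemma on logarithmic derivatives in the form we need. It is a variant of the argument by extraction of roots in \cite[\S5]{CDY25}.

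\begin{lem}\label{lem:ldl}
For $u\neq0$ and $\varepsilon>0$ we have $m(r,u'/u)\le3\varepsilon T(r,u)+O(\log r)\ \|$.
\end{lem}

\begin{proof}
Put $\rho=|u'/u|\big/(|u|^\varepsilon+|u|^{-\varepsilon})$. Then
\[
dd^c\tfrac12\log(1+|u|^{2\varepsilon})=\mu-\varepsilon(u)_\infty,
\]
where $\mu$ is a constant multiple of $\rho^2$ times the pull-back of Lebesgue measure. For $\Phi(r)=N(r,\mu)$, Jensen's formula and polar coordinates give
\[
\Phi(r)=\varepsilon T(r,u)+O(\log r),\qquad \frac1r\frac d{dr}\Bigl(r\frac{d\Phi}{dr}\Bigr)=2\varepsilon^2\langle\rho^2\rangle_r\quad\text{a.e.}
\]
An increasing function $F\ge0$ satisfies $dF/dr\le(1+F)^2\ \|$, because $(1+F)^{-2}dF/dr$ is integrable. Apply this to $r\,d\Phi/dr$ and to $\Phi$. By concavity of the logarithm,
\[
\langle\log^+\rho\rangle_r\le\tfrac12\log\bigl(1+\langle\rho^2\rangle_r\bigr)=O(\log^+T(r,u)+\log r)\ \|.
\]
Finally $m(r,u'/u)\le\langle\log^+\rho\rangle_r+\varepsilon m(r,u)+\varepsilon m(r,1/u)+\log2$, and we conclude by \eqref{eq:fmt}.
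\end{proof}

\section{Proof of Theorem \ref{thm:A} from Theorem \ref{thm:B}}\label{sec:AfromB}

Intersect the set $\Xi$ of Theorem \ref{thm:B} with $X$, and let $f$ be as in Theorem \ref{thm:A}. By \eqref{eq:main} and the hypothesis on $\pi$, we get $T_f(r)=O(\log r)\ \|$, and then $N_{\ram\pi}(r)=O(\log r)\ \|$.

An effective divisor whose counting function is $O(\log r)\ \|$ has only finitely many points in $\{|\pi|>2\delta\}$. So for large $r_0$ the map $\pi$ is unramified over $\{|z|>r_0\}$, and the preimage of this set is a finite disjoint union of punctured discs. Filling in the punctures gives $\ol Y$. By \eqref{eq:fmt} and \eqref{eq:coord}, a non-constant coordinate $x_j\circ f$ takes each value finitely often on these discs. By Picard's theorem it is meromorphic at the punctures. Hence $f$ extends to $\ol Y$. \qed

\medskip
The choice of $\ol X$ does not matter in Theorem \ref{thm:A}. By \eqref{eq:poly}--\eqref{eq:coord}, two choices give order functions that are comparable up to $O(\log r)$. By the valuative criterion of properness, an extension to one compactification gives an extension to any other.

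\section{Preliminaries: the field of small functions}\label{sec:prelim}

From now on we assume that Theorem \ref{thm:B} is false. Let $I$ be the set of pairs $i=(\Xi_i,C_i)$, where $\Xi_i$ is Zariski closed, $\partial X\subset\Xi_i\subsetneq\ol X$, and $C_i>0$. For each $i$ choose a covering $\pi_i$ and a map $f_i:Y_i\to\ol X$ with $f_i(Y_i)\not\subset\Xi_i$ for which \eqref{eq:main} fails with $C=C_i$. Write $T_i=T_{f_i}$. Then the set
\[
G_i=\bigl\{r:\ T_i(r)>C_i\bigl(N_{\ram\pi_i}(r)+\ol N_{f_i}(r,\partial X)\bigr)\bigr\}
\]
has infinite measure, and $T_i(r)\ne O(\log r)$. As $T_i$ is convex in $\log r$, we have $T_i(r)/\log r\to\infty$.

Since $\ol X$ is irreducible, the sets $\{i:\Xi_i\supset\Xi,\ C_i\ge C\}$, for $(\Xi,C)\in I$, have the finite intersection property. Fix an ultrafilter on $I$ containing all of them. A property holds for \emph{almost all} $i$ if it holds on a member of the ultrafilter.

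\subsection*{Convention}
We work with families indexed by almost all $i$, identify two families that agree for almost all $i$, and drop the index. Thus $f=(f_i)$ and $\pi=(\pi_i)$. A ``meromorphic function'' is a family of meromorphic functions $u_i$ on $Y_i$, and a ``discrete set'' is a family of closed discrete sets $\Sigma_i\subset Y_i$. An identity, inequality or inclusion between families is understood for almost all $i$. Because we use an ultrafilter, the meromorphic functions form a field. It carries the derivation $u\mapsto u'$.

\begin{dfn}
Let $\varphi=(\varphi_i)$ be a family of functions of $r$. For a real number $c>0$, consider the condition
\[
\text{for almost all $i$:}\quad|\varphi_i(r)|\le c\,T_i(r)\ \text{ for all $r\in G_i$ outside a set of finite measure.}
\]
We write $\varphi=O(T)$ if it holds for some $c$, and $\varphi=o(T)$ if it holds for every $c$. (The set of admissible $i$ may depend on $c$.) A discrete set $\Sigma$ is \emph{negligible} if $N(r,\Sigma)=o(T)$. We put
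\[
\cM=\{u:\ T(r,u)=O(T)\},\qquad\cK=\{u:\ T(r,u)=o(T)\}.
\]
\end{dfn}

These symbols obey the usual rules for finite sums. A term $O(\log r)$ is $o(T)$, even if its constant depends on $i$. By construction,
\begin{equation}\label{eq:small}
N_{\ram\pi}(r)=o(T),\qquad\ol N_f(r,\partial X)=o(T),\qquad T_f(r)\ne o(T).
\end{equation}
In particular, the ramification points, the set $f^{-1}(\partial X)$ and the poles of any element of $\cK$ are negligible.

\begin{lem}\label{lem:fields}
\begin{enumerate}
\item $\cK\subset\cM$ are fields stable under derivation, and $m(r,u'/u)=o(T)$ for $u\in\cM^\times$.
\item $\cK$ is algebraically closed in $\cM$, and contains every $u$ with $u'=0$.
\item The map $\phi\mapsto\phi\circ f$ embeds $\bC(X)$ in $\cM$, and its image is not contained in $\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) They are fields by \eqref{eq:poly} and \eqref{eq:fmt}. Lemma \ref{lem:ldl} gives the estimate. Stability follows from $T(r,u')\le2T(r,u)+m(r,u'/u)+N_{\ram\pi}(r)$.

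(ii) A root $u$ of a monic polynomial with coefficients $\kappa_j$ satisfies $|u|\le1+\sum|\kappa_j|$, so $T(r,u)\le\sum T(r,\kappa_j)+O(1)$. If $u'=0$, then almost all $u_i$ are constant.

(iii) If $\phi\ne0$, then almost all $\Xi_i$ contain the locus where $\phi$ is zero or undefined. So $\phi\circ f$ is defined and non-zero. By \eqref{eq:coord} and \eqref{eq:small}, all the $x_j\circ f$ lie in $\cM$, and not all of them lie in $\cK$.
\end{proof}

We regard $\bC(X)$ as a subfield of $\cM$. Let $\Lambda\subset\cM$ be the $\cK$-algebra generated by all $u'/u$ with $u\in\cM^\times$. The next lemma is our test for smallness.

\begin{lem}\label{lem:test}
Let $g$ be a meromorphic function with $|g|\le|w_1|+\dots+|w_l|$ for some $w_j\in\Lambda$. If the set $\Sigma$ of poles of $g$ is negligible, then $g\in\cK$.
\end{lem}

\begin{proof}
We may assume that each $w_j$ is the product of some $\kappa_j\in\cK$ and at most $d$ logarithmic derivatives. Lemma \ref{lem:fields}(i) gives $m(r,g)=o(T)$. At a point $y$, a logarithmic derivative has a pole of order at most $1+\ord_y\ram\pi$. Hence
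\[
N(r,(g)_\infty)\le d\,N(r,\Sigma)+d\,N_{\ram\pi}(r)+\sum_jT(r,\kappa_j)=o(T).\qedhere
\]
\end{proof}

Let $\ol A$ be the usual compactification of $A$, a $(\bP^1)^t$-bundle over an abelian variety. It is smooth and projective, translations extend to an action of $A$ on it, and invariant $1$-forms have logarithmic poles along its boundary \cite[Chapter 5]{NW14}.

\begin{lem}\label{lem:forms}
If $\alpha$ is an invariant $1$-form on $A$, then $c=(a\circ f)^*\alpha/d\pi$ lies in $\cK$.
\end{lem}

\begin{proof}
The form $a^*\alpha$ is logarithmic on a smooth compactification of $X$ with simple normal crossing (snc) boundary. Near each point of this compactification it is a combination, with regular coefficients, of forms $du/u$ with $u\in\bC(X)^\times$. By compactness, $|c|$ is at most a constant times $\sum|u_j'/u_j|$ for finitely many $u_j\in\bC(X)^\times$. A pole of $c$ is a ramification point or lies in $f^{-1}(\partial X)$. Apply Lemma \ref{lem:test}.
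\end{proof}

\section{A differential version of the log Bloch--Ochiai theorem}\label{sec:BO}

The inclusion $\bC(X)\subset\cM$ is an $\cM$-point of $X$. Let $p\in A(\cM)$ be its image under $a$. Let
\[
V\subset X_\cK,\qquad W\subset A_\cK
\]
be the Zariski closures over $\cK$ of these two points, and let $\ol W$ be the closure of $W$ in $\ol A_\cK$. The function fields $\cK(W)\subset\cK(V)$ are the subfields of $\cM$ generated over $\cK$ by $\bC(\ol{a(X)})$ and by $\bC(X)$. Hence $\cK(V)/\cK(W)$ is finite. By Lemma \ref{lem:fields}(ii) and (iii), $V$ and $W$ are geometrically integral, and
\[
n:=\dim V=\dim W\ge1 .
\]
An ideal is called \emph{differential} if it is stable under $u\mapsto u'$.

\begin{proposition}\label{prop:BO}
There is a semi-abelian subvariety $B\subset A$, defined over $\bC$, with the following properties.
\begin{enumerate}
\item $W$ is the fibre of $A_\cK\to(A/B)_\cK$ over a $\cK$-point. In particular $W$ is smooth and $B_\cK$ acts on $\ol W$.
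\item For every scheme point $x\in\ol W$, the ring $\cO_{\ol W,x}\subset\cM$ is stable under $u\mapsto u'$, and each of its differential ideals is stable under the vector fields in $\Lie B$.
\item If $x\in W$, the only differential ideals of $\cO_{W,x}$ are $0$ and $\cO_{W,x}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Two derivations.}
Let $(\xi_j)$ be a basis of $\Lie A$, viewed as vector fields on $\ol A$, and let $(\alpha_j)$ be the dual invariant forms. By Lemma \ref{lem:forms}, $c_j=(a\circ f)^*\alpha_j/d\pi$ lies in $\cK$. Define two derivations of the structure sheaf of $\ol A_\cM$ by
\[
\nabla_0(u\otimes\phi)=u'\otimes\phi\quad(u\in\cM,\ \phi\in\cO_{\ol A}),\qquad\nabla=\nabla_0+\sum_jc_j\xi_j .
\]
Since $c_j\in\cK$, the derivation $\nabla$ also acts on the structure sheaf of $\ol A_\cK$. For $\phi$ regular at $p$, the chain rule says
\begin{equation}\label{eq:chain}
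\phi(p)'=(\nabla\phi)(p).
\end{equation}
The ring $\cO_{\ol W,x}$ is the image of $\cO_{\ol A_\cK,x}$ under evaluation at $p$, so it is stable under derivation.

Let $\tau$ be the translation of $\ol A_\cM$ by $p$. Then
\begin{equation}\label{eq:conj}
\nabla_0(\phi\circ\tau)=(\nabla\phi)\circ\tau .
\end{equation}
Indeed, at a point $b\in A(\bC)$ the two sides take the values $\phi(b+p)'$ and $(\nabla\phi)(b+p)$. These agree by \eqref{eq:chain}, because $\nabla$ commutes with translation by $b$. Such points $b$ are Zariski dense in $\ol A_\cM$.

\textbf{Step 2.} \emph{If the ideal sheaf of a closed subscheme $Z\subset\ol A_\cK$ is $\nabla$-stable, then $Z_{\ol\cK}$ is invariant under translation by $w_1-w_2$ for all $w_1,w_2\in W(\ol\cK)$.}

By \eqref{eq:conj}, the ideal of $Z_\cM-p$ over an affine open $U\subset\ol A$ is a $\nabla_0$-stable $\cM$-subspace of $\cM\otimes_\bC\bC[U]$. Choose a basis $e_1,e_2,\dots$ of $\bC[U]$, and let $L$ be the set of indices that occur as the largest index in a non-zero vector of the subspace. The subspace has a reduced echelon basis
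\[
e_j+\sum_{l<j,\ l\notin L}u_{jl}\,e_l\qquad(j\in L).
\]
Applying $\nabla_0$ to one of these vectors gives a vector of the subspace that involves no index in $L$, and is therefore zero. So $u_{jl}'=0$, and $u_{jl}\in\cK$ by Lemma \ref{lem:fields}(ii). Thus $Z_\cM-p=(Z_0)_\cM$ for a closed subscheme $Z_0\subset\ol A_\cK$.

For an algebraic group acting over a field, the transporter of one closed subscheme into another is a closed subscheme of the group \cite[Chapter 1]{Mil17}. Hence the condition $Z_0+w=Z$ defines a closed subscheme of $A_\cK$. It contains $p$, so it contains $W$. This proves the assertion.

\textbf{Step 3.} \emph{Proof of} (i).
By \eqref{eq:chain}, Step 2 applies to $Z=\ol W$. It shows that $W_{\ol\cK}$ is a coset of its stabilizer. This stabilizer is then connected, so it is a semi-abelian variety, and its torsion points are Zariski dense in it. All torsion points of $A_{\ol\cK}$ lie in $A(\bC)$. So the stabilizer is $B_{\ol\cK}$ for some $B\subset A$. The image of $W$ in $(A/B)_\cK$ is a single geometric point, hence a $\cK$-point.

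\textbf{Step 4.} \emph{Proof of} (ii) \emph{and} (iii).
Let $J\subset\cO_{\ol W,x}$ be a differential ideal, and let $Z\subset\ol W$ be the scheme-theoretic image of $\Spec(\cO_{\ol W,x}/J)$. Its ideal in $\cO_{\ol W,x}$ is $J$, and its ideal sheaf on $\ol A_\cK$ is $\nabla$-stable by \eqref{eq:chain}. By Steps 2 and 3, $Z$ is $B$-invariant. Hence $J$ is stable under $\Lie B$. Since $B$ acts transitively on $W$, the scheme $Z\cap W$ is empty or equal to $W$, which gives (iii).
\end{proof}

\begin{lem}\label{lem:gt}
The variety $V$ is smooth. It has a smooth projective compactification $\ol V$ over $\cK$, with snc boundary $\Delta$, such that $K_{\ol V}+\Delta$ is big.
\end{lem}

\begin{proof}
Let $Q$ be the closure of the image of $X$ in $A/B$. The $\cK$-point in Proposition \ref{prop:BO}(i) is the image of $p$, so it lies over the generic point of $Q$. Thus $a_\cK^{-1}(W)$ is the generic fibre of $X\to Q$, with scalars extended from $\bC(Q)$ to $\cK$. The generic point of $V$ lies over that of $X$, so $a_\cK$ is quasi-finite there. A component of $a_\cK^{-1}(W)$ containing $V$ therefore has dimension at most $n$, and equals $V$.

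Choose a smooth projective compactification $\widetilde X$ of $X$, with snc boundary $D$, such that $X\to Q$ extends to a morphism from $\widetilde X$ to a compactification of $Q$. Its generic fibre is smooth, $D$ cuts an snc divisor on it, and $K_{\widetilde X}+D$ restricts to its log canonical divisor. A positive multiple of $K_{\widetilde X}+D$ is linearly equivalent to an ample divisor plus an effective one. This persists on the generic fibre, and on each of its components after extension of scalars.
\end{proof}

\section{Integrality of logarithmic pluricanonical forms}\label{sec:int}

Fix a basis $\partial_1,\dots,\partial_n$ of $\Lie B$. Let $\omega$ be the nowhere vanishing $n$-form on $W$ over $\cK$ with $\omega(\partial_1,\dots,\partial_n)=1$. We also write $\omega$ for its pull-back to $V$.

We recall two standard facts (cf.\ \cite[Chapter 11]{Iit82}). Let $s$ be a rational $k$-canonical form of a function field of dimension $n$ over $\cK$. Call $s$ \emph{logarithmic} if $\ord_Ds\ge-k$ for every prime divisor $D$ on every smooth model of the field.

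First, $s$ is logarithmic if and only if it is a global section of $k(K_Z+D)$ for some smooth projective model $Z$ and some snc divisor $D$. For one direction, take a log resolution of the polar divisor of $s$. For the other, note that near any point of $Z$ such a section can be written
\begin{equation}\label{eq:local}
\phi\cdot\Bigl(\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}\Bigr)^{k},\qquad\text{$\phi$ regular, $u_j$ rational,}
\end{equation}
and that the wedge product has at most a simple pole along any divisor of any smooth model.

Second, in a finite extension of function fields, divisorial valuations restrict and extend to divisorial valuations. If $D_1$ lies over $D$ with ramification index $e$, the Hurwitz formula gives
\begin{equation}\label{eq:hurwitz}
\ord_{D_1}s+k=e\,(\ord_Ds+k).
\end{equation}
So a form is logarithmic if and only if its pull-back to a finite extension is.

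\begin{proposition}\label{prop:int}
Let $s=g\,\omega^k\in H^0(\ol V,k(K_{\ol V}+\Delta))$, where $k\ge1$ and $g\in\cK(V)$. Then $g$ is integral over $\Lambda$.
\end{proposition}

\begin{proof}
It suffices to show that $v(g)\ge0$ for every Krull valuation $v$ of $\cM$ that is non-negative on $\Lambda$. Such a valuation is trivial on $\cK$ and satisfies $v(u')\ge v(u)$ for all $u\in\cM$.

Let $x$ be the centre of $v$ on $\ol W$, and let $0\ne h\in\cO_{\ol W,x}$. The ideal
\[
\{u\in\cO_{\ol W,x}:\ v(u)\ge v(h)\}
\]
is differential. By Proposition \ref{prop:BO}(ii) it contains each $\partial_jh$. Taking quotients of such elements $h$, we obtain
\begin{equation}\label{eq:partial}
v(\partial_ju/u)\ge0\qquad\text{for all }u\in\cK(W)^\times .
\end{equation}

Let $g^d+b_1g^{d-1}+\dots+b_d=0$ be the minimal equation of $g$ over $\cK(W)$. In a Galois closure of $\cK(V)/\cK(W)$, all conjugates of $s$ are logarithmic. Up to sign, $b_l\,\omega^{lk}$ is a sum of products of $l$ of these conjugates. So it is a logarithmic form of $\cK(W)$. Write it as in \eqref{eq:local} at the centre of $v$ on a suitable model. This gives
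\[
b_l=\phi\cdot\det\bigl(\partial_ju_\nu/u_\nu\bigr)_{j,\nu}^{\,lk},\qquad v(\phi)\ge0,\quad u_\nu\in\cK(W)^\times.
\]
By \eqref{eq:partial}, $v(b_l)\ge0$ for all $l$. Hence $v(g)\ge0$.
\end{proof}

\section{Intersection with subvarieties of codimension two}\label{sec:gcd}

Let $U\subset X$ be a non-empty affine open set that $a$ maps into an affine open set $U_1\subset A$. Let $R\subset S\subset\cM$ be the coordinate rings of $W\cap(U_1)_\cK$ and $V\cap U_\cK$. They are regular domains of dimension $n$, finitely generated over $\cK$. The ring $R$ is stable under derivation by \eqref{eq:chain}.

For a non-zero ideal $\fa$ of $R$ or of $S$, fix finitely many generators, and let $\Sigma(\fa)$ be the discrete set of their common zeros in $f^{-1}(U)$. An element of $S$ is a $\cK$-linear combination of regular functions on $U$. So the following statements hold outside a negligible set, which depends on the element considered:
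\begin{equation}\label{eq:vanish}
\begin{gathered}
\text{an element of $S$ is holomorphic on $f^{-1}(U)$;}\\
\text{an element of $\fa^j$ vanishes to order at least $j$ on $\Sigma(\fa)$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:gcd}
If an ideal $\fa\subset R$ lies in no prime of height at most one, then $\Sigma(\fa)$ is negligible.
\end{proposition}

\begin{proof}
If $\fa=R$, apply \eqref{eq:vanish} to $1\in\fa$. Otherwise $n\ge2$ and $\dim R/\fa\le n-2$. Let $t_1,\dots,t_l$ generate the $\cK$-algebra $R$, and let $R_d\subset R$ be the space of polynomials in them of degree at most $d$. Since $n$ of the $t_j$ are algebraically independent, $\dim_\cK R_d\ge d^n/n!$. By the theory of Hilbert polynomials, there is a constant $\gamma$ such that the image of $R_d$ in $R/\fa$ has dimension at most $\gamma d^{n-2}$ for all $d\ge1$. Choose $e\geq0$ with all $t_j'\in R_{e+1}$. Then derivation maps $R_d$ into $R_{d+e}$.

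Fix an integer $\lambda\ge1$, and set $H_0=R_d$ and
\[
H_j=\{P\in R_d:\ P,P',\dots,P^{(j-1)}\in\fa\}.
\]
By Leibniz's rule, $H_j$ is a $\cK$-vector space, and the map $P\mapsto P^{(j)}\bmod\fa$ is $\cK$-linear on $H_j$. Its kernel is $H_{j+1}$. Therefore
\[
\dim_\cK H_{\lambda d}\ge\frac{d^n}{n!}-\lambda d\cdot\gamma\,(d+e\lambda d)^{n-2},
\]
which is positive for large $d$. Fix such a $d$ and a non-zero $P\in H_{\lambda d}$.

By \eqref{eq:vanish}, the functions $P,P',\dots,P^{(\lambda d-1)}$ vanish on $\Sigma(\fa)$ outside a negligible set. We add the ramification points to that set. At the remaining points of $\Sigma(\fa)$, the function $P$ has a zero of order at least $\lambda d$. By \eqref{eq:fmt} and \eqref{eq:poly},
\[
\lambda d\,N(r,\Sigma(\fa))\le T(r,P)+o(T)\le d\sum_jT(r,t_j)+o(T).
\]
The sum is $O(T)$ and does not depend on $\lambda$. Since $\lambda$ is arbitrary, $N(r,\Sigma(\fa))=o(T)$.
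\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:proof}

We keep the notation of \S\ref{sec:gcd}. The last lemma says that $f$ rarely meets the ramification divisor of $V\to W$.

\begin{lem}\label{lem:ram}
If $\fP\subset S$ is a prime of height one with $\ord_\fP\omega>0$, then $\Sigma(\fP)$ is negligible.
\end{lem}

\begin{proof}
The prime $\fp=\fP\cap R$ is non-zero, since $\cK(V)/\cK(W)$ is algebraic. By \eqref{eq:vanish}, $\Sigma(\fP)\subset\Sigma(\fp)$ up to a negligible set. If $\fp$ has height at least two, we conclude by Proposition \ref{prop:gcd}.

Suppose that $\fp$ has height one. As $\ord_\fp\omega=0$, formula \eqref{eq:hurwitz} shows that the ramification index of $\fP$ over $\fp$ is at least two. Since $S$ is regular, $\fP$ is locally principal, and so $\fp\subset\fP^2$. By Proposition \ref{prop:BO}(iii) there is an $h\in\fp$ with $h'\notin\fp$. By \eqref{eq:vanish}, $h$ has a multiple zero at each point of $\Sigma(\fP)$ outside a negligible set. So $h'$ vanishes at these points, except possibly where $\pi$ ramifies. Hence $\Sigma(\fP)\subset\Sigma(\fp+h'R)$ up to a negligible set. The ideal $\fp+h'R$ strictly contains $\fp$, so Proposition \ref{prop:gcd} applies to it.
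\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $k\ge1$ and $0\ne s=g\,\omega^k\in H^0(\ol V,k(K_{\ol V}+\Delta))$. We claim that the poles of the meromorphic function $g\in\cM$ form a negligible set.

The set $f^{-1}(\partial X)$ is negligible, and finitely many open sets $U$ as in \S\ref{sec:gcd} cover $X$. So it suffices to consider the poles in one $f^{-1}(U)$. Let $\fP_1,\dots,\fP_t$ be the height one primes of $S$ along which $g$ has a pole, repeated according to the order of the pole. Since $S$ is normal, $g\,\fP_1\cdots\fP_t\subset S$. Let $h_j$ run through the chosen generators of $\fP_j$. By \eqref{eq:vanish}, the finitely many functions $h_j$ and $gh_1\cdots h_t$ are holomorphic on $f^{-1}(U)$ outside a negligible set. Outside that set, $g$ can therefore have poles only in $\bigcup_j\Sigma(\fP_j)$. Since $s$ is regular on $V$, we have $\ord_{\fP_j}\omega>0$ for each $j$. Lemma \ref{lem:ram} now proves the claim.

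By Proposition \ref{prop:int}, $g$ is a root of a monic polynomial with coefficients $w_j\in\Lambda$, so $|g|\le1+\sum|w_j|$. Lemma \ref{lem:test} gives $g\in\cK$. Thus
\[
\dim_\cK H^0(\ol V,k(K_{\ol V}+\Delta))\le1\qquad\text{for all }k\ge1.
\]
But $\dim\ol V\ge1$, and $K_{\ol V}+\Delta$ is big by Lemma \ref{lem:gt}. This contradiction proves Theorem \ref{thm:B}, and with it Theorem \ref{thm:A}.
\end{proof}

\begin{rem}\label{rem:compare}
Sections \ref{sec:prelim}--\ref{sec:proof} above take the place of \cite[\S\S6--11]{CDY25}, and of the results from \cite{Yam04,NWY13,Yam15} quoted there. The savings have three sources.
\begin{enumerate}
\item In \cite{CDY25} each estimate comes with a finite list of exceptional subgroups, produced by nested inductions. Here the ultrafilter produces one subgroup $B$, and only the generic fibre of $X\to A/B$ is needed.
\item Over $\cK$, the derivatives of $a\circ f$ and its projection to $A/B$ are scalars. This removes the jet spaces, the auxiliary divisors in families, and the covering used to split $A\to A/B$.
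\item We estimate the single function $s/\omega^k$. No second main theorem for divisors on $A$ is needed, nor a compactification of $A$ adapted to a divisor.
\end{enumerate}
On the other hand, our argument gives no way to compute $\Xi$ or $C$, and we do not reprove the intermediate second main theorem estimates of \cite{CDY25}.
\end{rem}

\end{document}
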